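\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,url}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting in triangle-free digraphs without flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hladk\'y, Kr\'al' and Norin showed, using flag algebras and a computer search,
that minimum outdegree $0.3465n$ forces a directed triangle in an $n$-vertex digraph.
We give a short self-contained proof of their theorem.
It uses double counting in a smallest counterexample,
and all of its arithmetic can be done by hand.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1978, Caccetta and H\"aggkvist~\cite{CH} proposed the following relation between
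the outdegrees of a digraph and the length of its shortest cycle
(see Section~\ref{sec:notation} for the terminology).

\begin{conjecture}\label{conj:CH}
If all outdegrees of an $n$-vertex digraph are at least $r\ge1$,
then the digraph contains a cycle of length at most $\lceil n/r\rceil$.
\end{conjecture}

Sullivan~\cite{Sullivan} surveys the work on this problem.
Even the case $r=n/3$, in which the cycle is a triangle, is open.
The subject of this paper is the following approximation to that case,
due to Hladk\'y, Kr\'al' and Norin~\cite{HKN}.

\begin{theorem}\label{thm:main}
If $D$ is a digraph on $n\ge1$ vertices and $\delta^+(D)\ge 0.3465n$, then $D$ contains a triangle.
\end{theorem}

The theorem was preceded by the constants $0.3820$ of Caccetta and H\"aggkvist~\cite{CH},
$0.3798$ of Bondy~\cite{Bondy}, $0.3543$ of Shen~\cite{Shen} and
$0.3532$ of Hamburger, Haxell and Kostochka~\cite{HHK}, all with elementary proofs.
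Ismailescu, Lee and Yang~\cite{ILY} later refined the last of these arguments to get $0.35296$.
A constant smaller than that of Theorem~\ref{thm:main}, namely $0.3388$, was obtained
by de Joannis de Verclos, Sereni and Volec through a larger computation, as reported in~\cite{HKN}.
The recent proofs of Seymour's Second Neighborhood Conjecture~\cite{OpenAI,BCCT} give the constant $1/3$
when the indegrees are bounded from below as well. We do not use any of these later results.

The proof of Theorem~\ref{thm:main} in~\cite{HKN} is carried out in Razborov's flag algebras~\cite{Razborov}.
It passes to a limit object and expresses several families of inequalities in terms of
the densities of the $32$ triangle-free digraphs on four vertices.
These are then added with coefficients found by a computer, and the sum is checked in Maple.
Our proof stays in one finite digraph and needs neither a list of small digraphs nor a computer.

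The combinatorial ingredients are known, and we prove each of them.
The first is Shen's inductive inequality for an edge~\cite{Shen},
together with its extension to three vertices from~\cite{HKN}.
The second is the theorem of Chudnovsky, Seymour and Sullivan~\cite{CSS} on non-edges,
which we apply to the common outneighborhood of an edge, as in~\cite{HHK}.
The third is Goodman's bound on the number of triangles in a graph~\cite{Goodman,NS}.
What is new is the way they are combined.
We weight Shen's inequality for an edge by the size of the symmetric difference of the inneighborhoods of its ends.
After double counting, the weighted sum splits into a quadratic polynomial in one variable
and an error term that yields to the AM--GM inequality.

Section~\ref{sec:notation} fixes the terminology, and
Section~\ref{sec:structure} contains two lemmas valid for all triangle-free digraphs.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof},
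and Section~\ref{sec:remarks} explains the choice of the weight.

\section{Notation}\label{sec:notation}

Our \emph{digraphs} are orientations of finite simple graphs, and cycles are directed.
A \emph{triangle} is a cycle on three vertices.
The sets of outneighbors and inneighbors of a vertex $v$ are $\Gamma^+(v)$ and $\Gamma^-(v)$.
For a set $U$ of vertices, $\Gamma^+(U)=\bigcap_{u\in U}\Gamma^+(u)$ and $\Gamma^-(U)=\bigcap_{u\in U}\Gamma^-(u)$
are its \emph{common} outneighborhood and inneighborhood, and $D[U]$ is the subdigraph that it induces.
The minimum outdegree of $D$ is $\delta^+(D)$, taken to be zero if $D$ has no vertices.

Two vertices are \emph{adjacent} if an edge joins them in either direction; no vertex is adjacent to itself.
A \emph{non-edge} is an unordered pair of distinct non-adjacent vertices,
and a \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices.
In a triangle-free digraph every clique induces a transitive tournament.
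We list its vertices in the unique order $v_1,\dots,v_k$ in which $v_iv_j$ is an edge whenever $i<j$.

\section{Structure of triangle-free digraphs}\label{sec:structure}

\subsection{Neighborhoods of cliques}
The following argument is due to Shen~\cite{Shen} when $|U|=2$.
Its version for larger sets underlies~\cite[Section~4.4]{HKN}.

\begin{lemma}\label{lem:clique}
Let $D$ be a triangle-free $n$-vertex digraph with all outdegrees equal to $d$.
If $U$ is a non-empty clique and $S=\Gamma^+(U)$, then
\[
\Bigl|\bigcup_{u\in U}\Gamma^-(u)\Bigr|+d+|S|-\delta^+(D[S])\le n\;.
\]
\end{lemma}

\begin{proof}
Let $I=\bigcup_{u\in U}\Gamma^-(u)$.
The last vertex of $U$ has no outneighbor in $I$, since there are no cycles of length two or three.
This settles the case $S=\emptyset$.
Otherwise, let $w$ be a vertex of minimum outdegree in $D[S]$.
For the same reason, both $S$ and $\Gamma^+(w)$ are disjoint from $I$,
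and their union has $d+|S|-\delta^+(D[S])$ vertices.
\end{proof}

\subsection{Non-edges}
The next lemma was deduced by Hamburger, Haxell and Kostochka~\cite{HHK} from
the theorem of Chudnovsky, Seymour and Sullivan~\cite{CSS}. We include both arguments.

\begin{lemma}\label{lem:nonedges}
Every triangle-free digraph $H$ satisfies $|V(H)|^2\ge 2|E(H)|+\delta^+(H)^2$.
\end{lemma}

\begin{proof}
Let $\gamma(H)$ be the number of non-edges of $H$.
We show by induction that $V(H)$ has a linear order with at most $\gamma(H)$ backward edges.
This is trivial if $H$ has no vertices.
Call a directed path with two edges \emph{induced} if its ends are non-adjacent.
By averaging, some vertex $v$ is the first vertex of at most as many induced paths as it is the middle vertex of.
Let $A=\Gamma^+(v)$ and $B=V(H)\setminus(A\cup\{v\})$.
Order $A$ and $B$ by induction, and list $B$, then $v$, then $A$.
A backward edge that lies inside neither $A$ nor $B$ goes from $A$ to $B$.
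As $H$ is triangle-free, it is the second edge of an induced path starting at $v$.
On the other hand, each induced path with middle vertex $v$ gives its own non-edge between $A$ and $B$.
So the order has at most $\gamma(H)$ backward edges.

Let $\delta=\delta^+(H)$. The last $\delta$ vertices of the order send at least $1+2+\dots+\delta\ge\delta^2/2$ edges backward.
Hence $|V(H)|^2-2|E(H)|\ge2\gamma(H)\ge\delta^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Set
\[
\alpha=0.3465\;,\qquad \beta=1-\alpha=0.6535\;,\qquad \eps=3-\frac1\alpha=0.11399\ldots\;.
\]
Suppose that the theorem fails, and let $D$ be a counterexample with the smallest number $n$ of vertices.
After deleting edges, we may assume that every outdegree equals $d=\lceil\alpha n\rceil$. Then
\begin{equation}\label{eq:minimal}
n/d\le 3-\eps\qquad\text{and}\qquad \delta^+(D[S])\le\alpha|S|\quad\text{for every }S\subsetneq V(D)\;.
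\end{equation}
We collect identities and inequalities for $D$ in Subsections~\ref{sec:outreg}--\ref{sec:density},
and reach a contradiction in Subsection~\ref{sec:combine}.

\subsection{Notation}
All sizes are measured in units of $d$.
The \emph{excess} of a vertex $v$ is $e(v)=|\Gamma^-(v)|/d-1$.
We use the following functions of an edge $uv$:
\begin{gather*}
t=\frac{|\Gamma^+(u)\cap\Gamma^+(v)|}{d}\;,\qquad
f=\frac{|\Gamma^+(u)\cap\Gamma^-(v)|}{d}\;,\qquad
s=\frac{|\Gamma^-(u)\cap\Gamma^-(v)|}{d}\;,\\[3pt]
g=1-t-f\;,\qquad h=s-t\;,\qquad a=e(u)\;,\qquad b=e(v)\;,\qquad y=a+b\;.
\end{gather*}
Thus $gd$ is the number of outneighbors of $u$ that are not adjacent to $v$, including $v$ itself.
The symbol $\E$ denotes the average over the $nd$ edges of $D$.
Finally, define $T$ and $K$ so that $D$ has $Tnd^2$ cliques of size three and $Knd^3$ cliques of size four.

\subsection{Outregularity}\label{sec:outreg}
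The excesses sum to zero. A vertex $v$ is the tail of $d$ edges and the head of $(1+e(v))d$ edges, so
\begin{equation}\label{eq:excess}
\E[a]=0\qquad\text{and}\qquad \E[y]=\E[b]=\E[a^2]\;.
\end{equation}
An edge occurs as $v_1v_2$ in $td$ of the $3$-cliques $v_1,v_2,v_3$,
as $v_1v_3$ in $fd$ of them, and as $v_2v_3$ in $sd$ of them.
Therefore, for every function $\varphi$ on the edges, the sums over all $3$-cliques satisfy
\begin{equation}\label{eq:count}
\sum\frac{\varphi(v_1v_2)}{nd^2}=\E[t\varphi]\;,\qquad
\sum\frac{\varphi(v_1v_3)}{nd^2}=\E[f\varphi]\;,\qquad
\sum\frac{\varphi(v_2v_3)}{nd^2}=\E[s\varphi]\;.
\end{equation}
Taking $\varphi=1$ gives
\begin{equation}\label{eq:T}
\E[t]=\E[f]=\E[s]=T=\tfrac12\E[1-g]\;.
\end{equation}

\begin{lemma}\label{lem:identities}
We have $2\E[ta]=-\E[ga]$ and $2\E[sy]=\E[a^2+hy+ha-gy]$.
\end{lemma}

\begin{proof}
By~\eqref{eq:count}, each of the sums $\sum e(v_1)$, $\sum e(v_2)$ and $\sum e(v_3)$ can be evaluated in two ways. This gives
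\[
\E[ta]=\E[fa]\;,\qquad \E[tb]=\E[sa]\;,\qquad \E[fb]=\E[sb]\;.
\]
Using~\eqref{eq:excess}, we get $2\E[ta]=\E[(1-g)a]=-\E[ga]$. Moreover,
\begin{align*}
\E[sy]&=\E[tb+fb]=\E[a^2-gb]\;,\\
\E[sy]&=\E[hy+ta+tb]=\E[hy+ha+2ta]=\E[hy+ha-ga]\;.
\end{align*}
The second identity of the lemma is the sum of these two lines.
\end{proof}

\subsection{Induction}\label{sec:induction}
We apply Lemma~\ref{lem:clique} first to edges and then to $3$-cliques.

\begin{lemma}\label{lem:edges}
Every edge satisfies $\eps+y-s+\beta t\le0$. Furthermore, $\E[t^2]\ge 2K+\eps^2$.
\end{lemma}

\begin{proof}
For an edge $uv$, let $S=\Gamma^+(\{u,v\})$ and $m=\delta^+(D[S])/d$.
Since $|\Gamma^-(u)\cup\Gamma^-(v)|=(2+y-s)d$, Lemma~\ref{lem:clique} and~\eqref{eq:minimal} give
\begin{equation}\label{eq:shen}
\eps+y-s+t\le m\le\alpha t\;.
\end{equation}
This proves the first assertion.
Averaging~\eqref{eq:shen} and using~\eqref{eq:excess} and~\eqref{eq:T}, we get $\E[m]\ge\eps$, and hence $\E[m^2]\ge\eps^2$.
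The edges of $D[S]$ correspond to the $4$-cliques whose first two vertices are $u$ and $v$.
Applying Lemma~\ref{lem:nonedges} to $D[S]$ and averaging over $uv$ therefore yields $\E[t^2]\ge2K+\E[m^2]\ge 2K+\eps^2$.
\end{proof}

\begin{lemma}\label{lem:triples}
We have $\E[s^2-t^2]\ge \eps T-\alpha K+\E[ta+sy]$.
\end{lemma}

\begin{proof}
Let $U$ be a $3$-clique $v_1,v_2,v_3$.
Expand the union in Lemma~\ref{lem:clique} by inclusion--exclusion, divide by $d$, and use~\eqref{eq:minimal} to obtain
\[
1+\eps+e(v_1)+e(v_2)+e(v_3)+\frac{|\Gamma^-(U)|+\beta|\Gamma^+(U)|}{d}\le s(v_1v_2)+s(v_1v_3)+s(v_2v_3)\;.
\]
Sum over $U$ and divide by $nd^2$.
Both $\sum_U|\Gamma^-(U)|$ and $\sum_U|\Gamma^+(U)|$ count the $4$-cliques, so~\eqref{eq:count} and~\eqref{eq:T} give
\[
(1+\eps)T+\E[ta+sy]+(2-\alpha)K\le\E[(t+f+s)s]=T-\E[gs]+\E[s^2]\;.
\]
It remains to show that $\E[t^2]\le 2K+\E[gs]$.
The number $nd^3\E[t^2]$ counts the quadruples $(u,v,w,x)$ in which $uv$ is an edge and $w,x\in\Gamma^+(\{u,v\})$.
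Exactly $2Knd^3$ of them have $w$ adjacent to $x$.
In each of the others, $u$ is a common inneighbor of the ends of the edge $vw$,
and $x$ is an outneighbor of $v$ that is not adjacent to $w$.
Counting by the edge $vw$ shows that there are at most $nd^3\E[gs]$ of these.
\end{proof}

\subsection{Density of cliques}\label{sec:density}
The last ingredient is the standard degree argument for Goodman's bound~\cite{Goodman,NS},
applied inside each outneighborhood.

\begin{lemma}\label{lem:goodman}
We have $6K\ge\E[(1-g)(1-2g)]$.
\end{lemma}

\begin{proof}
Fix a vertex $u$. If $v,w\in\Gamma^+(u)$ are adjacent, then
at least $(1-g(uv)-g(uw))d$ vertices of $\Gamma^+(u)$ are adjacent to both.
Sum this over all such ordered pairs $(v,w)$.
Each $4$-clique with first vertex $u$ is counted six times.
Since $v$ is adjacent to $(1-g(uv))d$ vertices of $\Gamma^+(u)$, the lower bounds add up to
$d^2\sum_{v\in\Gamma^+(u)}(1-g(uv))(1-2g(uv))$.
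Now sum over $u$ and divide by $nd^3$.
\end{proof}

\subsection{Combining the ingredients}\label{sec:combine}
For an edge $uv$, the symmetric difference of $\Gamma^-(u)$ and $\Gamma^-(v)$ has $(2+y-2s)d$ elements,
so $2+y-2s\ge0$.
Multiply the first inequality of Lemma~\ref{lem:edges} by this weight and take the average.
By~\eqref{eq:excess} and~\eqref{eq:T},
\begin{align*}
0&\ge\E\bigl[(2+y-2s)(\eps+y-s+\beta t)\bigr]\\
&=2\eps-2(\alpha+\eps)T+\E\bigl[(2+\eps)a^2+y^2-3sy+\beta ty+2s^2-2\beta st\bigr]\;.
\end{align*}
Substitute
\[
ty=sy-hy\qquad\text{and}\qquad 2s^2-2\beta st=\beta h^2+(1+\alpha)(s^2-t^2)+2\alpha t^2\;,
\]
and bound $\E[s^2-t^2]$ by Lemma~\ref{lem:triples} and $\E[t^2]$ by Lemma~\ref{lem:edges}. The result is
\begin{equation}\label{eq:MR}
0\ge M+R\;,
\end{equation}
where
\begin{align*}
M&=2\eps+2\alpha\eps^2-(2\alpha+\beta\eps)T+\alpha(3-\alpha)K\;,\\
R&=\E\bigl[\beta h^2+y^2+(2+\eps)a^2-\beta hy-sy+(1+\alpha)ta\bigr]\;.
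\end{align*}
We estimate both terms using the function $r=g-1/8$.

We begin with $M$. Since $\alpha\eps=3\alpha-1=0.0395$, we have $2\eps+2\alpha\eps^2=6\alpha\eps=0.237$.
Also, $2\alpha+\beta\eps<0.768$ and $\alpha(3-\alpha)>0.918$.
Thus~\eqref{eq:T} and Lemma~\ref{lem:goodman} give
\begin{equation}\label{eq:M}
\begin{split}
M&\ge\E\bigl[0.237-0.384(1-g)+0.153(1-g)(1-2g)\bigr]\\
&=\E\bigl[0.006-0.075g+0.306g^2\bigr]\ge 0.001+0.3\,\E[r^2]\;.
\end{split}
\end{equation}

For $R$, we substitute the two identities of Lemma~\ref{lem:identities}.
By~\eqref{eq:excess} we have $\E[ga]=\E[ra]$ and $\E[gy]\ge\E[ry]$, so
\[
R\ge\E\Bigl[\beta h^2+y^2+\bigl(\tfrac32+\eps\bigr)a^2
-\bigl(\beta+\tfrac12\bigr)hy-\tfrac12ha+\tfrac12ry-\tfrac{1+\alpha}2ra\Bigr]\;.
\]
The AM--GM inequality bounds the four mixed terms:
\begin{align*}
\bigl(\beta+\tfrac12\bigr)|hy|&\le\tfrac12h^2+\tfrac23y^2\;,&
\tfrac12|ha|&\le\tfrac18h^2+\tfrac12a^2\;,\\
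\tfrac12|ry|&\le\tfrac13y^2+\tfrac3{16}r^2\;,&
\tfrac{1+\alpha}2|ra|&\le1.1a^2+0.11r^2\;.
\end{align*}
Here the first bound uses $1.1535^2<4/3$ and the last uses $0.67325^2<0.484$.
The right-hand sides add up to $\frac58h^2+y^2+1.6a^2+0.2975r^2$.
Since $\beta>\frac58$ and $\frac32+\eps>1.6$, we conclude that
\begin{equation}\label{eq:R}
R\ge-0.3\,\E[r^2]\;.
\end{equation}
Adding~\eqref{eq:M} and~\eqref{eq:R} gives $M+R\ge0.001$, contrary to~\eqref{eq:MR}.
This proves Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{The weight}
This subsection is motivation only.
The unweighted average of~\eqref{eq:shen} gives $\eps\le\alpha T\le\alpha/2$,
which leads to Shen's constant $3-\sqrt7$.
The loss in~\eqref{eq:shen} is proportional to the size of the common outneighborhood,
so one should favor cliques for which this set is small.
Consider the digraph on $\mathbb Z_{3d+1}$ with edges from $i$ to $i+1,\dots,i+d$, for large $d$.
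An edge of length $\ell d$ has $s=t=1-\ell$, and our weight is $2\ell$.
With this weight, the mean size of the common outneighborhood of an edge drops from about $d/2$ to about $d/3$,
which is also the mean for $3$-cliques.
This suggests the inequality $\eps\le\alpha/3$, corresponding to the constant $(9-\sqrt{69})/2\approx0.3467$.
The term $\eps^2$ in Lemma~\ref{lem:edges} covers the remaining distance to $0.3465$.
We were led to this picture by the numerical coefficients in~\cite{HKN}.

\subsection{Improving the bound}
There is little room in~\eqref{eq:M}, and we have not tried to optimize the constant.
In the circular digraph above, a $k$-clique has about $d/k$ common outneighbors on average.
It would be interesting to know whether applying Lemma~\ref{lem:clique} to larger cliques, with suitable weights,
leads to comparably short proofs for smaller constants.

\end{document}
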